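\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newcommand{\M}{\overline{\mathcal M}}
\newcommand{\J}{\overline{\mathcal J}}
\newcommand{\cO}{\mathcal O}
\newcommand{\EE}{\mathbb E}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\D}{\mathsf D}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\saw}[1]{(\!(#1)\!)}

\title[Compactified universal Jacobians]{Compactified universal Jacobians:\\ Chern numbers and Dedekind sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the complex cobordism class of a fine compactified universal Jacobian over $\M_{g,n}$ depends on the polarization, and for $n=0$ on the degree, although its Betti and Hodge numbers do not. The dependence of the Chern number $c_2c_{\dim-2}$ is computed exactly, in every genus, as a generalized Dedekind sum. We also prove that a genus is independent of the polarization for all $g,n\ge1$ if and only if it factors through the complex elliptic genus.
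\end{abstract}

\maketitle

\section{Introduction}

The Jacobian of the universal smooth curve has many modular compactifications over $\M_{g,n}$. The first were constructed by Caporaso \cite{C94}, and the general family, indexed by a degree and a polarization, by Kass--Pagani and Melo \cite{KP19,M19}. These spaces are in general not isomorphic, but many of their invariants agree. This holds for the cohomology groups and Hodge numbers, by Migliorini--Shende--Viviani and Pandharipande--Petersen--Schmitt--Wood \cite{MSV21,PPSW26}, and for the orbifold Euler characteristic, by Wood \cite{W24}. In contrast, Bae--Maulik--Shen--Yin found that the multiplicative structure of the cohomology is sensitive to the polarization \cite{BMSY25}. A similar picture is known for one-dimensional sheaves on the plane and for character varieties \cite{LMP24,SZ26}.

This leaves the question of whether the agreement extends to all Chern numbers, that is, whether the compactified universal Jacobian has a well-defined complex cobordism class. To our knowledge the question has been open. We answer it in the negative, compute the discrepancy for one Chern number, and determine all the genera for which the agreement does hold. We use the stratification by the nodes at which a sheaf fails to be invertible, whose deepest stratum also governs Wood's formula. The last result is modelled on Totaro's theorem on flops \cite{T00}.

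\subsection{Fine compactified universal Jacobians}
A \emph{polarization} is a tuple of real numbers $\phi=(\theta;\phi_1,\dots,\phi_n)$ such that
$$\chi:=(2g-2)\theta+\phi_1+\dots+\phi_n\in\ZZ.$$
For a subcurve $Y$ of a stable curve $(C,x_1,\dots,x_n)$ put $\phi(Y)=\theta\deg(\omega_C|_Y)+\sum_{x_i\in Y}\phi_i$. A rank one torsion free sheaf $F$ on $C$ with $\chi(F)=\chi$ is \emph{stable} if $\chi(F_Y)>\phi(Y)$ for all proper subcurves $Y$, where $F_Y$ is the torsion free part of $F|_Y$. Semistability is defined with $\ge$. We always assume that $\phi$ is \emph{nondegenerate}, i.e.\ that semistable sheaves are stable. The stable pairs $(C,F)$ then form a smooth Deligne--Mumford stack
$$\pi:\J^\phi_{g,n}\to\M_{g,n},\qquad m:=\dim\J^\phi_{g,n}=4g-3+n,$$
and $\pi$ is representable, flat and projective \cite{KP19,M19}. Its Chern numbers define a class $[\J^\phi_{g,n}]\in MU_{2m}\otimes\QQ$.

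Suppose that $g\ge1$. Put $r=2g-2+n$ and $R=\{1,\dots,r\}$, and set $\phi_i=\theta$ for $n<i\le r$. For $A\subseteq R$ let
$$\phi_A=\sum_{i\in A}\phi_i,\qquad \sigma(A)=\saw{\phi_A},$$
where $\saw y=y-\lfloor y\rfloor-\frac12$ for $y\notin\ZZ$ and $\saw y=0$ for $y\in\ZZ$. Define power series $t=x+\frac{x^3}{6}+\frac{x^4}{12}+\cdots$ and $u$ by
\begin{equation}\label{deft}(2-t)e^t=2+x,\qquad u=1-t.\end{equation}
For a series $f=\sum f_kx^k/k!$ and a finite set $A$ write $f[A]=f_{|A|}$. Our Dedekind sum is
\begin{equation}\label{defD}
\D(\phi)=2\sum_{A\sqcup B\sqcup C=R}u^{-1}[A]\,u^3[B]\,u^{-1}[C]\,\sigma(A)\sigma(C)\;-\sum_{A\sqcup B=R}u^2[A]\,u^{-1}[B]\,\sigma(A)^2,
\end{equation}
where the decompositions are ordered and their parts may be empty. The main formula of the paper is the following (Propositions \ref{reduction} and \ref{quadratic}).

\begin{theorem}\label{thm1}
For $g\ge1$ there is a rational number $C_{g,n}$, independent of $\chi$ and $\phi$, such that
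$$\int_{\J^\phi_{g,n}}c_2\,c_{m-2}=C_{g,n}-\frac{\D(\phi)}{12\cdot2^g\,(g-1)!}.$$
\end{theorem}

\subsection{Dependence on the polarization and on the degree}
When there is a marking, a single wall changes this number (Section \ref{wall}).

\begin{theorem}\label{thm2}
If $g,n\ge1$ and $2g-2+n\ge4$, then in every degree there are two fine compactified universal Jacobians over $\M_{g,n}$ with different values of $c_2c_{m-2}$.
\end{theorem}

For $n=0$ the polarization is determined by $\chi$, and it is nondegenerate exactly when $\gcd(\chi,2g-2)=1$. We obtain Caporaso's stacks $\J^\chi_g$, of degree $\chi+g-1$. There are no walls to cross, and we use the arithmetic of \eqref{defD} instead (Section \ref{unmarked}).

\begin{theorem}\label{thm3}
\begin{enumerate}
\item The number of distinct values of $c_2c_{m-2}$ on the stacks $\J^\chi_g$ tends to infinity with $g$.
\item Suppose that $g\ge5$ and $2g-5$ is prime. Let $0<\chi,\chi'<2g-2$ be prime to $2g-2$. If exactly one of $\frac{\chi}{2g-2}$, $\frac{\chi'}{2g-2}$ lies in $(\frac13,\frac23)$, then $c_2c_{m-2}$ takes different values on $\J_g^\chi$ and $\J_g^{\chi'}$.
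\end{enumerate}
\end{theorem}

For example, the compactified Picard stacks of degrees $5$ and $7$ over $\M_5$ are not cobordant. We have not been able to decide whether the Chern numbers of $\J^\chi_g$ always determine $\pm\chi$ modulo $2g-2$.

\subsection{Genera}
A \emph{genus} is a ring homomorphism from $MU_*\otimes\QQ$ to a $\QQ$-algebra. The \emph{complex elliptic genus} of Krichever and H\"ohn has characteristic series
$$x\,e^{kx}\,\frac{\vartheta(x+z)\,\vartheta'(0)}{\vartheta(x)\,\vartheta(z)},$$
where $\vartheta$ is the odd Jacobi theta function. We regard it as a graded homomorphism. Its image is a polynomial ring on four generators, of complex dimensions $1,2,3,4$ \cite{H91,T00}. In Section \ref{elliptic} we prove:

\begin{theorem}\label{thm4}
The following conditions on a genus $\Phi$ are equivalent.
\begin{enumerate}
\item For all $g,n\ge1$, the value $\Phi(\J^\phi_{g,n})$ is independent of $\phi$.
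\item For all $n\ge1$, the value $\Phi(\J^\phi_{1,n})$ is independent of $\phi$.
\item $\Phi$ factors through the complex elliptic genus.
\end{enumerate}
\end{theorem}

\subsection{Notation and conventions}
\begin{enumerate}
\item We work over $\mathbb C$, and Chow groups have rational coefficients. We write $c(X)$ for the total Chern class of the tangent bundle of $X$. Obvious pullbacks are often omitted.
\item $\EE$ is the Hodge bundle, and $\gamma_{g,n}=c(\M_{g,n})\,c(\EE^\vee)$.
\item $\psi_p$ is the cotangent class at a marking $p$, and $\xi_p$ is the first Chern class of the universal sheaf along $p$. Only differences $\xi_p-\xi_q$ occur, and these do not depend on the choice of a universal sheaf.
\item $U\subset\M_{g,n}$ is the open substack of curves with at most one node. Its complement has codimension at least $2$.
\end{enumerate}

\section{The tangent bundle}

In this section we write $\J=\J^\phi_{g,n}$.

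\subsection{Strata of non-invertible sheaves}
We recall the local structure of $\pi$ from \cite{CKV15,CKV17}. Let $e$ run over the nodes of $C$ at which $F$ is not invertible, and let $\tau_e$ be the smoothing parameter of $e$. Then the completed local ring of $\J$ at $(C,F)$ is formally smooth over
\begin{equation}\label{local}\widehat\cO_{\M_{g,n},C}[[x_e,y_e]]_e\big/(x_ey_e-\tau_e)_e.\end{equation}
Here $x_e,y_e$ parametrize the deformations of the stalk $F_e$, which stays non-invertible exactly along $x_e=y_e=0$.

Let $J_k$ be the stack of points of $\J$ together with $k$ distinct ordered nodes at which the sheaf is not invertible, and an ordering $(p_i,q_i)$ of the branches at each of them. By \eqref{local}, $J_k$ is smooth, the map $j_k:J_k\to\J$ is finite and unramified of codimension $2k$, and the branches of the image of $j_1$ meet transversally.

\begin{lem}\label{strata}
The stack $J_k$ is empty for $k>g$. For $k\le g$ it is the fine compactified universal Jacobian $\pi_k:J_k\to\M_{g-k,n+2k}$ of the polarization $(\theta;\phi_1,\dots,\phi_n,\theta,\dots,\theta)$. The normal bundle of $j_k$ has Chern roots
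$$a_i=\xi_{q_i}-\xi_{p_i}-\psi_{q_i},\qquad b_i=\xi_{p_i}-\xi_{q_i}-\psi_{p_i}\qquad(1\le i\le k).$$
\end{lem}

\begin{proof}
The sheaf $F$ is the direct image of a unique rank one torsion free sheaf $F'$ on the normalization $C'$ of $C$ at the chosen nodes. Stable sheaves are simple, so $C'$ is connected. Subcurves $Y\subset C$ correspond to subcurves $Y'\subset C'$, and $\chi(F_Y)=\chi(F'_{Y'})$. Since $\omega_C$ pulls back to $\omega_{C'}(\sum p_i+q_i)$, the sheaf $F$ is stable or semistable if and only if $F'$ is so for the stated polarization. Direct image therefore gives a bijective morphism between smooth stacks that are proper and representable over $\M_{g-k,n+2k}$. Such a morphism is an isomorphism.

A node with branches $P\ni p$ and $Q\ni q$ contributes to the normal bundle the local group
$$\mathcal Ext^1(F,F)=\mathcal Ext^1(F'|_P,F'|_Q)\oplus\mathcal Ext^1(F'|_Q,F'|_P).$$
The extension $0\to\cO_Q(-q)\to\cO_C\to\cO_P\to0$ trivializes the line $\mathcal Ext^1(\cO_P,\cO_Q(-q))$ canonically. Hence the first summand is $(F'_p)^{-1}\otimes F'_q\otimes T_qC'$, and the second is obtained by exchanging $p$ and $q$.
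\end{proof}

For the first node we drop the index and put
$$\nu=a+b=-\psi_p-\psi_q,\qquad \eta=\frac{a-b}2=\xi_q-\xi_p+\frac{\psi_p-\psi_q}{2},$$
so that $ab=\nu^2/4-\eta^2$.

\begin{lem}\label{overU}
If $n\ge1$, any two of the stacks $\J^\phi_{g,n}$ are identified over $U$ by tensoring with a line bundle on the universal curve.
\end{lem}

\begin{proof}
On an irreducible curve every rank one torsion free sheaf is stable. On a curve with two smooth components $Y,Y^c$ meeting once, the stable sheaves are the line bundles with $\chi(F_Y)=\lceil\phi(Y)\rceil$. We adjust $\chi$ by a power of $\cO(x_1)$. We then adjust the degrees on the components by the divisors swept out by the components not containing $x_1$.
\end{proof}

\subsection{The total Chern class}
The next proposition is an analogue of Mumford's computation for the universal curve \cite{Mu83}; compare \cite{BMP25}. The top degree part of \eqref{totalc} recovers Wood's formula \cite{W24}.

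\begin{prop}\label{tangent}
We have
\begin{align}
\ch(T_{\J})&=\pi^*\ch(T_{\M_{g,n}}\oplus\EE^\vee)+\frac12\,j_{1*}\,\frac{e^a+e^b-e^{\nu}-1}{ab},\label{chern}\\
c(\J)&=\sum_{k=0}^g\frac1{2^kk!}\,j_{k*}\pi_k^*\gamma_{g-k,n+2k}.\label{totalc}
\end{align}
\end{prop}

\begin{proof}
\textbf{Step 1:} \emph{(relative differentials)} By \eqref{local}, $\Omega_\pi=\Omega_{\J}/\pi^*\Omega_{\M_{g,n}}$ is locally the direct sum of a free module and of the modules $(x_e,y_e)\cdot dx_e/x_e$. Thus $\Omega_\pi^{\vee\vee}$ is locally free. The locus of line bundles is open in the relative Picard space, so $\Omega_\pi\cong\pi^*\EE$ there. Its complement has codimension $2$, and therefore $\Omega_\pi^{\vee\vee}\cong\pi^*\EE$ everywhere.

The quotient $\Omega_\pi^{\vee\vee}/\Omega_\pi$ is locally $\bigoplus_e\cO/(x_e,y_e)$. The residue along either branch of $x_ey_e=0$ trivializes the $e$-th summand, and the two residues differ by a sign. So the quotient is the direct image of a $2$-torsion line bundle on $[J_1/S_2]$. By Grothendieck--Riemann--Roch its Chern character is $\frac12j_{1*}\frac{(1-e^{-a})(1-e^{-b})}{ab}$. Dualizing gives \eqref{chern}.

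\textbf{Step 2:} \emph{(exponentiation)} Put $w_i=a_ib_i$. For a symmetric series $f(a,b)$ let $f^{(i)}=f(a_i,b_i)$. Since the branches are transversal, the excess intersection formula gives, for a class $h$ on $J_k$,
$$\tfrac12j_{1*}f\cdot j_{k*}h=\tfrac12\,j_{k+1*}\big(f^{(k+1)}h\big)+j_{k*}\Big(h\sum_{i=1}^kw_if^{(i)}\Big).$$
Consequently
$$\exp\Big(\frac z2\,j_{1*}f\Big)=\sum_k\frac1{2^kk!}\,j_{k*}\prod_{i=1}^k\frac{e^{zw_if^{(i)}}-1}{w_i},$$
because both sides satisfy the same first order differential equation in $z$ and equal $1$ at $z=0$. By \eqref{chern},
$$c(\J)=\pi^*\gamma_{g,n}\cdot\exp\big(\tfrac12j_{1*}f\big),\qquad f=\frac1{ab}\log\frac{(1+a)(1+b)}{1+a+b}.$$
For this $f$ and $z=1$, the $i$-th factor in the product is $1/(1+a_i+b_i)$. Finally, $\gamma_{g,n}$ pulls back under the gluing map to $\gamma_{g-k,n+2k}\prod_i(1+a_i+b_i)$. This proves \eqref{totalc}.
\end{proof}

\subsection{Reduction to genus zero}
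The deepest stratum is $J_g=\M_{0,r+2}$. Its markings are the two branches $p,q$ of the first node, and $r$ further points which we identify with $R$. For $\emptyset\ne A\subsetneq R$ let $\Delta_A$ be the boundary divisor separating $\{p\}\cup A$ from $\{q\}\cup A^c$. We use the standard relations
\begin{equation}\label{psi}\psi_q=\sum_{A\ni i}\Delta_A,\qquad\psi_p=\sum_{A\not\ni i}\Delta_A\qquad(i\in R).\end{equation}

\begin{lem}\label{eta}
We have $\phi_A\notin\ZZ$ for $\emptyset\ne A\subsetneq R$, and on $J_g$
\begin{equation}\label{etaformula}\eta=\frac{\psi_p-\psi_q}2-(\chi-1)\psi_q+\sum_A\lfloor\phi_A\rfloor\Delta_A=-\sum_A\sigma(A)\Delta_A.\end{equation}
\end{lem}

\begin{proof}
On a general curve of $\Delta_A$, the component $Y$ containing $p$ has $\phi(Y)=-\theta+\theta+\phi_A=\phi_A$. If this were an integer, a direct sum of line bundles on the two components would be strictly semistable.

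It suffices to prove \eqref{etaformula} over $U$. Let $Y$ run over the divisors of the universal curve swept out by the components not containing $q$. The stable sheaf has total degree $\chi-1$, and degree $\lfloor\phi(Y)\rfloor$ on each $Y$. Hence
$$\cO\Big((\chi-1)q-\sum_Y\lfloor\phi(Y)\rfloor\,Y\Big)$$
is a universal sheaf. For it, $\xi_q=-(\chi-1)\psi_q$ and $\xi_p=-\sum_A\lfloor\phi_A\rfloor\Delta_A$, which is the first equality. The second follows because \eqref{psi} gives $\sum_A\phi_A\Delta_A=\chi\psi_q$ and $\sum_A\Delta_A=\psi_p+\psi_q$.
\end{proof}

\begin{prop}\label{reduction}
Let $Q(\phi)=\int_{\M_{0,r+2}}c(\M_{0,r+2})\,\eta^2$. Then
$$\int_{\J}c_2\,c_{m-2}+\frac{Q(\phi)}{2^g(g-1)!}$$
is independent of $\chi$ and $\phi$.
\end{prop}

\begin{proof}
For a class $\alpha$ on $\M_{g,n}$, only the term $k=g$ of \eqref{totalc} contributes to $\int c(\J)\pi^*\alpha$, since the other maps $\pi_k$ have fibres of positive dimension. Such integrals are therefore independent of $\phi$. The same applies to $J_1$.

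By \eqref{totalc}, $c_2(\J)$ is the sum of $\frac12j_{1*}1$ and a fixed class pulled back from the base. So, up to terms independent of $\phi$, the Chern number equals
$$\frac12\int_{J_1}c(J_1)(1+a)(1+b),\qquad\text{and hence}\qquad-\frac12\int_{J_1}c(J_1)\,\eta^2.$$
Applying \eqref{totalc} to $J_1$, we rewrite the last expression as
$$-\sum_{k=1}^g\frac1{2^k(k-1)!}\int_{\M_{g-k,n+2k}}\gamma_{g-k,n+2k}\cdot\pi_{k*}(\eta^2).$$
The class $\eta$ is numerically trivial on the Jacobian of a smooth curve. Hence $\pi_{k*}(\eta^2)=0$ if $g-k=2$, and it vanishes for dimension reasons if $g-k>2$.

If $g-k=1$, then $\pi_{k*}(\eta^2)$ is a divisor class and may be computed over $U$. The identifications of Lemma \ref{overU} change $\eta$ by a class pulled back from the base. As $\pi_{k*}\eta=0$ and $\pi_{k*}1=0$, they preserve $\pi_{k*}(\eta^2)$. Only the term $k=g$ can therefore depend on $\phi$.
\end{proof}

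\section{Integrals in genus zero}

\subsection{Four generating series}
Let $E,F,G,H$ be the series
$$\sum_{k\ge1}\frac{x^k}{k!}\int_{\M_{0,k+2}}c(\M_{0,k+2})\,\alpha\qquad\text{for}\quad\alpha=1,\ \psi_p,\ \psi_p^2,\ \psi_p\psi_q,$$
respectively. Equation \eqref{deft} can be rewritten as
\begin{equation}\label{tree}t=x+\sum_{k\ge3}(k-2)\frac{t^k}{k!},\end{equation}
so the numbers $t_k$ are nonnegative integers.

\begin{lem}\label{series}
$\displaystyle E=\frac t{1-t},\quad F=\frac{t^2}{2(1-t)},\quad G=\frac{t^3}{6(1-t)},\quad H=\frac{t^3}3+\frac{t^4}{4(1-t)}.$
\end{lem}

\begin{proof}
Let $L_k$ be the Losev--Manin space of chains from $p$ to $q$ carrying $k$ points that are allowed to coincide \cite{LM00}. The classes $\psi_p,\psi_q$ are pulled back along the contraction $\M_{0,k+2}\to L_k$. A fibre of the contraction is the product of the spaces $\M_{0,|B|+1}$ over the maximal sets $B$ of coincident points, with $\M_{0,2}$ interpreted as a point.

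By \cite{Ma95}, the series $y=\sum_{k\ge1}e(\M_{0,k+1})x^k/k!$ of Euler characteristics satisfies $(1+y)\log(1+y)=2y-x$. Hence $1+y=e^t$. For a set partition $P$, let $L_P\cong L_{|P|}$ be the closed locus where the points of each block coincide. The Euler characteristic of the fibres is then the constructible function $\sum_P\big(\prod_{B\in P}t[B]\big)1_{L_P}$. By MacPherson's theorem \cite{Mac74}, the direct image of $c(\M_{0,k+2})$ is $\sum_P\big(\prod_Bt[B]\big)c(L_P)$. Our series therefore equals
$$\sum_{k\ge1}\frac{t^k}{k!}\int_{L_k}c(L_k)\,\alpha.$$

The variety $L_k$ is smooth and toric, so $c(L_k)$ is the sum of the orbit closures. These are the products $L_{k_1}\times\dots\times L_{k_l}$ indexed by ordered set partitions. The class $\psi_p$ comes from the first factor and $\psi_q$ from the last. We have $\int_{L_2}\psi_p=\int_{L_3}\psi_p^2=1$ and $\int_{L_3}\psi_p\psi_q=2$. So the first three integrals are $k!$ for $k\ge1$, $k!/2$ for $k\ge2$, and $k!/6$ for $k\ge3$. The fourth is $2$ for $k=3$ and $k!/4$ for $k\ge4$. All other values vanish.
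\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
We have $\sigma(A^c)=-\sigma(A)$. Moreover, if $R=A\sqcup B\sqcup C$ with all parts nonempty, then the three fractional parts add up to $1$ or $2$, so that
\begin{equation}\label{three}\big(\sigma(A)+\sigma(B)+\sigma(C)\big)^2=\tfrac14.\end{equation}
Theorem \ref{thm1} follows from Proposition \ref{reduction} and the next statement.

\begin{prop}\label{quadratic}
$Q(\phi)=\frac1{12}\D(\phi)-\frac1{16}(t^2E)[R]$.
\end{prop}

\begin{proof}
We abbreviate $f[A]g[A^c]$ by $(f,g)$ and $f[A]g[B]h[C]$ by $(f,g,h)$, and write $c=c(\M_{0,r+2})$. Two divisors $\Delta_A,\Delta_{A'}$ meet only if $A$ and $A'$ are nested. Hence Lemma \ref{eta} gives
\begin{equation}\label{expand}Q(\phi)=\sum_A\sigma(A)^2\int c\,\Delta_A^2-2\sum_{A\sqcup B\sqcup C=R}\sigma(A)\sigma(C)\int c\,\Delta_A\Delta_{A\cup B},\end{equation}
with all parts nonempty. On a boundary stratum, $c$ restricts to the total Chern class of the stratum times a factor $1-\psi-\psi'$ for each node. Using $F=(E-t)/2$ and $G=(E-t-t^2)/6$, we obtain
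\begin{align*}
\int c\,\Delta_A^2&=(G-F,E)+(E,G-F)+2(F,F)\\
&=-\tfrac16(E,E)-\tfrac16(t+t^2,E)-\tfrac16(E,t+t^2)+\tfrac12(t,t),\\
\int c\,\Delta_A\Delta_{A\cup B}&=(E-F,E,E-F)-(E,F,E-F)-(E-F,F,E)+(E,H,E)\\
&=\tfrac1{12}(E,1-u^3,E)+\tfrac14S,
\end{align*}
where $S=(t,t,E)+(t,E,t)+(E,t,t)$. In the last line we used $\frac14E-F+H=\frac1{12}(1-u^3)$.

The weight $S$ is symmetric in $A,B,C$. So by \eqref{three} and $tE=E-t$, its contribution to \eqref{expand} is
$$-\frac1{48}\sum S+\frac14\sum S\,\sigma(A)^2=-\frac1{16}(t^2E)[R]+\sum_A\sigma(A)^2\Big(\tfrac12(t,E)-\tfrac12(t,t)+\tfrac14(E,t^2)\Big).$$
Since $\sigma(A)^2=\sigma(A^c)^2$, we may interchange the two entries of any pair in such a sum. Collecting terms,
$$Q(\phi)+\tfrac1{16}(t^2E)[R]=\tfrac16\sum_{B\ne\emptyset}(E,u^3,E)\,\sigma(A)\sigma(C)-\sum_A\sigma(A)^2\Big(\tfrac16(E,E)+\tfrac1{12}(u^2-1,E)\Big).$$
The term involving $(E,E)$ is exactly the missing term $B=\emptyset$ of the first sum. Finally $E=u^{-1}-1$, and the constant terms in the outer entries are irrelevant because $\sigma(\emptyset)=\sigma(R)=0$. The right hand side is thus $\D(\phi)/12$.
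\end{proof}

\section{Special cases}

\subsection{The first wall and proof of Theorem \ref{thm2}}\label{wall}
Let $n\ge1$ and $r\ge4$. Tensoring with $\cO(x_1)$ shifts $\phi_1$ and $\chi$ by one, so it is enough to treat $\chi=1$. Take $\theta$ irrational and
$$\phi_1=1-(r-1)\theta,\qquad\phi_2=\dots=\phi_n=\theta.$$
If $x_1\notin Y$, then $\phi(Y)$ is a positive integer multiple of $\theta$, by stability of the curve. Hence $\phi(Y)\notin\ZZ$ for every proper subcurve $Y$, and $\phi$ is nondegenerate. Denote it by $\phi^-$ if $0<\theta<\frac1{r-1}$ and by $\phi^+$ if $\frac1{r-1}<\theta<\frac1{r-2}$.

Put $\Delta=\Delta_{\{1\}}$ and $\Delta'=\Delta_{R\setminus\{1\}}$. These divisors are disjoint. By the first expression in \eqref{etaformula},
\begin{equation}\label{pm}\eta^-=\frac{\psi_p-\psi_q}2,\qquad\eta^+=\eta^--\Delta+\Delta',\end{equation}
so that
$$(\eta^+)^2-(\eta^-)^2=\Delta(\Delta-\psi_p+\psi_q)+\Delta'(\Delta'+\psi_p-\psi_q).$$
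On $\Delta\cong\M_{0,r+1}$ we have $\psi_p=0$, and the normal bundle has class $-\psi_*$, where $*$ is the node. The first term thus contributes
$$\int_\Delta c(\Delta)(1-\psi_*)(\psi_q-\psi_*)=(G-H)_{r-1}$$
to $Q(\phi^+)-Q(\phi^-)$, and so does the second. By Proposition \ref{reduction},
$$\int_{\J^{\phi^+}_{g,n}}c_2c_{m-2}-\int_{\J^{\phi^-}_{g,n}}c_2c_{m-2}=\frac{(H-G)_{r-1}}{2^{g-1}(g-1)!}.$$
This is positive for $r\ge4$, because $H-G=\frac{t^3}6+\frac{t^4}{12(1-t)}$. \qed

\subsection{Unmarked curves and proof of Theorem \ref{thm3}}\label{unmarked}
Now $n=0$, $r=2g-2$, and all weights equal $\theta=\chi/r$. We write $\D_r(\chi)$ for $\D(\phi)$. Let $\overline B_2$ be the periodic second Bernoulli function and put $\rho=e-2$.

\begin{prop}\label{limit}
There is a continuous nonconstant function $\mathsf F$ on $[0,1]$ with the following property. If $\chi_r$ is prime to $r$ and $\chi_r/r$ converges to an irrational $\theta_0\in(0,1)$ as $r\to\infty$, then $\rho^r\D_r(\chi_r)/r!\to\mathsf F(\theta_0)$.
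\end{prop}

\begin{proof}
Equation \eqref{tree} is an aperiodic smooth implicit function schema in the sense of \cite[Theorem VII.3]{FS09}, with critical point $t=1$, $x=\rho$. So $t(\rho)=1$, and $\rho$ is the only dominant singularity of $t$ and is of square root type. Also $|t|<1$ on the rest of the disc $|x|\le\rho$. Singularity analysis therefore gives
$$\alpha_i:=\rho^i[x^i]u^{-1}\sim\kappa\,i^{-1/2}\qquad\text{for some }\kappa>0.$$
The sequences $\beta_j=\rho^j[x^j]u^3$ and $\beta'_j=\rho^j[x^j]u^2$ are absolutely summable, since $t$ has nonnegative coefficients and $t(\rho)=1$. With $\theta=\chi_r/r$,
$$\frac{\rho^r}{r!}\D_r(\chi_r)=-2\sum_j\beta_j\sum_{i=0}^{r-j}\alpha_i\alpha_{r-j-i}\,\saw{i\theta}\saw{(i+j)\theta}-\sum_j\beta'_j\,\alpha_{r-j}\,\saw{j\theta}^2.$$
The last sum tends to zero by dominated convergence.

The inner sums over $i$ are bounded uniformly in $r$ and $j$. Fix $j$. For each integer $h\ne0$, the partial sums of $\sum_i\exp(2\pi\sqrt{-1}\,hi\theta)$ stay bounded as $r\to\infty$, because $h\theta_0\notin\ZZ$. By Weyl's criterion, the points $(i/r,\,i\theta\bmod1)$ become equidistributed in the unit square. The terms with $\min(i,r-j-i)\le\varepsilon r$ contribute $O(\sqrt\varepsilon)$ in the limit. So the inner sum converges to
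$$\kappa^2\int_0^1\frac{dy}{\sqrt{y(1-y)}}\int_0^1\saw z\saw{z+j\theta_0}\,dz=\frac{\pi\kappa^2}2\,\overline B_2(j\theta_0).$$
By dominated convergence the limit is
$$\mathsf F(\theta_0)=-\pi\kappa^2\sum_{j\ge0}\beta_j\overline B_2(j\theta_0),$$
and this series converges uniformly in $\theta_0$. Only the term $j=1$ contributes to its first Fourier coefficient. As $\beta_1=-3\rho\neq0$, the function $\mathsf F$ is not constant.
\end{proof}

Given $N$, choose $N$ irrational numbers at which $\mathsf F$ takes distinct values. The reduced fractions $\chi/r$ become dense in $[0,1]$ as $r\to\infty$, so $\D_r$ takes at least $N$ values for all large $r$. With Theorem \ref{thm1}, this proves part (1) of Theorem \ref{thm3}.

For part (2), note that \eqref{defD} and \eqref{three} make sense for any weighted set $R$ whose total weight is an integer and whose nonempty proper subsets have nonintegral weight.

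\begin{lem}\label{small}
If $|R|=3$ then $\D=-\frac32$. If $|R|=4$ then $\D=24\Sigma^2-18$, where $\Sigma=\sum_i\saw{\phi_i}$.
\end{lem}

\begin{proof}
The coefficients $f_0,f_1,\dots$ of $u^{-1}$, $u^2$ and $u^3$ begin with $(1,1,2,7)$, $(1,-2,2,-2)$ and $(1,-3,6)$. Put $P_k=\sum_{|A|=k}\sigma(A)^2$. If $|R|=3$, then $\Sigma^2=\frac14$ and
$$\D=2\big(-4P_1-3(\Sigma^2-P_1)\big)+2P_1=-\tfrac32.$$
If $|R|=4$, let $X$ be the sum of $\sigma(A)\sigma(C)$ over disjoint $A,C$ with $|A|=1$, $|C|=2$. Then
$$\D=2\big(-14P_1-4P_2-12X+6(\Sigma^2-P_1)\big)+16P_1-4P_2.$$
Summing \eqref{three} over the six partitions into three blocks gives $X=\frac34-\frac12\Sigma^2-P_1-\frac12P_2$, and the claim follows.
\end{proof}

\begin{prop}
Let $\ell\ge5$ be prime, $r=\ell+3$, and let $0<\chi<r$ be prime to $r$. Then, in $\ZZ_{(\ell)}$,
$$\D_r(\chi)\equiv\tfrac{81}2-48\big(\lfloor3\chi/r\rfloor-1\big)^2\pmod\ell.$$
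\end{prop}

\begin{proof}
We work with series $\sum f_kx^k/k!$ with integral $f_k$, reduced modulo $\ell$, and write $\partial=d/dx$. For $f=f(t)$, Fa\`a di Bruno's formula becomes
$$\partial^\ell f\equiv f'(t)\,\partial^\ell t+f^{(\ell)}(t)\,(\partial t)^\ell,\qquad\text{where }(\partial t)^\ell\equiv1.$$
Take $f=(2-t)e^t=2+x$. Then $f^{(\ell)}(t)\equiv2+x$ and $f'(t)\,\partial t=1$, so $\partial^\ell t\equiv-(2+x)\partial t$. If $f$ is an integral power of $u$, then $f^{(\ell)}(t)\equiv0$. Hence $\partial^\ell f\equiv-(2+x)\partial f$, that is,
\begin{equation}\label{cong}f_{\ell+k}\equiv-2f_{k+1}-kf_k.\end{equation}

Let $\ZZ/\ell$ permute an $\ell$-element subset $P\subset R$ cyclically. All values of $\sigma$ are $\ell$-integral. So modulo $\ell$ only the invariant decompositions contribute to \eqref{defD}, namely those in which $P$ lies inside one part. Apply \eqref{cong} to that part. The first term replaces $P$ by a single element of weight $\ell\theta$. The second merges $P$ with one of the other elements of the part. Therefore
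$$\D_r(\chi)\equiv-2\,\D(\theta,\theta,\theta,\ell\theta)-3\,\D\big(\theta,\theta,(\ell+1)\theta\big).$$
For the four-element set we have $\Sigma=3\saw\theta-\saw{3\theta}=\lfloor3\theta\rfloor-1$. Now apply Lemma \ref{small}.
\end{proof}

Since $\ell\nmid48$, this and Theorem \ref{thm1} prove part (2) of Theorem \ref{thm3}.

\section{Elliptic genera and proof of Theorem \ref{thm4}}\label{elliptic}

The implication $(1)\Rightarrow(2)$ is trivial. The implication $(3)\Rightarrow(1)$ is an application of the change of variables formula of Borisov--Libgober \cite[Section 3]{BL05} (see also Wang \cite{Wa03}). We use it in the following form: if two smooth projective varieties over $B$ are $K$-equivalent by a birational map over $B$, then their elliptic classes have the same direct image in $B$.

\begin{prop}\label{invariance}
For $n\ge1$, the complex elliptic genus of $\J^\phi_{g,n}$ is independent of $\phi$.
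\end{prop}

\begin{proof}
Fix $\phi$ and $\phi'$. Kresch and Vistoli \cite{KV04} construct a finite flat cover $B\to\M_{g,n}$ by a smooth projective variety. They obtain it by cutting a product of projective bundles over $\M_{g,n}$ with general members of base point free linear systems. By Bertini's theorem we may therefore assume that the pullbacks $X,X'$ of the two Jacobians to $B$ are smooth.

By Lemma \ref{overU} and flatness, $X$ and $X'$ are isomorphic over $B$ in codimension one. By Step 1 of the proof of Proposition \ref{tangent}, both canonical bundles are pulled back from $\omega_B\otimes\det\EE$. On a common resolution, the difference of the two relative canonical divisors is thus exceptional and linearly equivalent to zero, hence zero. So $X$ and $X'$ are $K$-equivalent over $B$, and their elliptic classes have the same direct image.

The virtual bundle $T_X-T_{\J}=T_B-T_{\M_{g,n}}$ and the factor $e^{kc_1}$ are pulled back from $B$, and are the same for $\phi$ and $\phi'$. The projection formula finishes the proof.
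\end{proof}

For the converse we compute the Milnor number $s_m=m!\int\ch_m$ across the wall of Section \ref{wall}.

\begin{prop}\label{milnor}
Let $n\ge4$, $m=n+1$ and $k=n-2$, and put $\delta_m=[\J^{\phi^+}_{1,n}]-[\J^{\phi^-}_{1,n}]$. Then
$$s_m(\delta_m)=(-1)^m\Big(2^k-[v^k]\,(1+v)^2(1-v^2)^k\Big)\ne0.$$
\end{prop}

\begin{proof}
Let $P(a,b)=(a^m+b^m-(a+b)^m)/ab$, a symmetric polynomial of degree $m-2$. Since $m>\dim\M_{1,n}$, formula \eqref{chern} gives
$$s_m(\J^\phi_{1,n})=\frac12\int_{\M_{0,n+2}}P(a,b).$$
Regard $\M_{0,n+2}$ as the universal curve over $\M_{0,n+1}$ by forgetting $x_1$. Let $y,z$ be the classes $\psi_p,\psi_q$ of $\M_{0,n+1}$. Then $\Delta,\Delta'$ are disjoint sections, with normal bundles of classes $-y,-z$, and upstairs $\psi_p=y+\Delta$, $\psi_q=z+\Delta'$. By \eqref{pm},
$$(a,b)=-(z+\Delta',\,y+\Delta)\ \text{ for }\phi^-,\qquad(a,b)=-(z+\Delta,\,y+\Delta')\ \text{ for }\phi^+.$$
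The direct image of a polynomial $f(\Delta,\Delta')$ with coefficients from the base is
$$\frac{f(0,0)-f(-y,0)}y+\frac{f(0,0)-f(0,-z)}z.$$
Using the symmetry between $y$ and $z$, we get
$$(-1)^ms_m(\delta_m)=\int_{\M_{0,n+1}}\frac{P(z,0)-P(z-y,y)}y=\sum_{j=0}^k\Big(1-(-1)^j\binom{k+2}{j+2}\Big)\int_{\M_{0,n+1}}y^jz^{k-j}.$$
The last integral is $\binom kj$, which gives the stated formula.

The coefficient of $v^k$ in it is $\pm\big(\binom kl-\binom k{l-1}\big)$ if $k=2l$, and $\pm\big(\binom kl+\binom k{l+1}\big)$ if $k=2l+1$. For $k\ge2$ its absolute value is less than $2^k$.
\end{proof}

By Milnor's criterion, the classes $\mathbb P^1,\dots,\mathbb P^4$ and $\delta_5,\delta_6,\dots$ are polynomial generators of $MU_*\otimes\QQ$. Let $I$ be the ideal generated by the $\delta_m$. By Proposition \ref{invariance}, the complex elliptic genus induces a surjection from $(MU_*\otimes\QQ)/I$ onto its image. Both rings are polynomial on generators of dimensions $1,2,3,4$, so this surjection is an isomorphism, and $I$ is the kernel of the complex elliptic genus. A genus satisfying (2) vanishes on $I$, and hence satisfies (3). This completes the proof of Theorem \ref{thm4}.

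\begin{thebibliography}{PPSW26}

\bibitem[BMSY25]{BMSY25} Y. Bae, D. Maulik, J. Shen and Q. Yin. ``The intrinsic cohomology ring of the universal compactified Jacobian over the moduli space of stable curves.'' Preprint (2025).

\bibitem[BMP25]{BMP25} Y. Bae, S. Molcho and A. Pixton. ``Fourier transform and Abel--Jacobi theory.'' Preprint (2025).

\bibitem[BL05]{BL05} L. Borisov and A. Libgober. ``McKay correspondence for elliptic genera.'' \emph{Ann. of Math.} 161 (2005).

\bibitem[C94]{C94} L. Caporaso. ``A compactification of the universal Picard variety over the moduli space of stable curves.'' \emph{J. Amer. Math. Soc.} 7 (1994).

\bibitem[CKV15]{CKV15} S. Casalaina-Martin, J. L. Kass and F. Viviani. ``The local structure of compactified Jacobians.'' \emph{Proc. Lond. Math. Soc.} 110 (2015).

\bibitem[CKV17]{CKV17} S. Casalaina-Martin, J. L. Kass and F. Viviani. ``The singularities and birational geometry of the compactified universal Jacobian.'' \emph{Algebr. Geom.} 4 (2017).

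\bibitem[FS09]{FS09} P. Flajolet and R. Sedgewick. \emph{Analytic combinatorics.} Cambridge University Press (2009).

\bibitem[H91]{H91} G. H\"ohn. ``Komplexe elliptische Geschlechter und $S^1$-\"aquivariante Kobordismustheorie.'' Diplomarbeit, Bonn (1991).

\bibitem[KP19]{KP19} J. L. Kass and N. Pagani. ``The stability space of compactified universal Jacobians.'' \emph{Trans. Amer. Math. Soc.} 372 (2019).

\bibitem[KV04]{KV04} A. Kresch and A. Vistoli. ``On coverings of Deligne--Mumford stacks and surjectivity of the Brauer map.'' \emph{Bull. London Math. Soc.} 36 (2004).

\bibitem[LMP24]{LMP24} W. Lim, M. Moreira and W. Pi. ``Cohomological $\chi$-dependence of moduli of one-dimensional sheaves on $\mathbb P^2$.'' \emph{Forum Math. Sigma} 12 (2024).

\bibitem[LM00]{LM00} A. Losev and Yu. Manin. ``New moduli spaces of pointed curves and pencils of flat connections.'' \emph{Michigan Math. J.} 48 (2000).

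\bibitem[Mac74]{Mac74} R. MacPherson. ``Chern classes for singular algebraic varieties.'' \emph{Ann. of Math.} 100 (1974).

\bibitem[Ma95]{Ma95} Yu. Manin. ``Generating functions in algebraic geometry and sums over trees.'' In \emph{The moduli space of curves}, Progr. Math. 129 (1995).

\bibitem[M19]{M19} M. Melo. ``Universal compactified Jacobians.'' \emph{Port. Math.} 76 (2019).

\bibitem[MSV21]{MSV21} L. Migliorini, V. Shende and F. Viviani. ``A support theorem for Hilbert schemes of planar curves, II.'' \emph{Compos. Math.} 157 (2021).

\bibitem[Mu83]{Mu83} D. Mumford. ``Towards an enumerative geometry of the moduli space of curves.'' In \emph{Arithmetic and geometry II}, Progr. Math. 36 (1983).

\bibitem[PPSW26]{PPSW26} R. Pandharipande, D. Petersen, J. Schmitt and S. Wood. ``Universal compactified Jacobians: cohomological invariance and boundary combinatorics.'' arXiv:2604.18377 (2026).

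\bibitem[SZ26]{SZ26} J. Shen and S. Zhang. ``Topology of Galois conjugate character varieties.'' arXiv:2607.12154 (2026).

\bibitem[T00]{T00} B. Totaro. ``Chern numbers for singular varieties and elliptic homology.'' \emph{Ann. of Math.} 151 (2000).

\bibitem[Wa03]{Wa03} C.-L. Wang. ``$K$-equivalence in birational geometry and characterizations of complex elliptic genera.'' \emph{J. Algebraic Geom.} 12 (2003).

\bibitem[W24]{W24} S. Wood. ``Orbifold Euler characteristics of compactified universal Jacobians.'' Preprint (2024).

\end{thebibliography}
\end{document}
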